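\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[margin=30mm]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Div}{\operatorname{div}}

\begin{document}

\title[Morse--Smale property for generic metrics]{Morse--Smale property of the Allen--Cahn flow and other semilinear heat equations for generic Riemannian metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

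\begin{abstract}
We study the equation $\partial_tu=\Delta_gu+f(u)$ on a closed manifold of dimension at least two, where $f$ is a fixed smooth function with simple zeros.
Our main result says that, for a generic smooth metric $g$, all equilibria are hyperbolic and all stable and unstable manifolds intersect transversally.
The nonlinearity is not perturbed and need not be analytic.
Moreover, for a generic metric the Allen--Cahn flow has this property for almost every value of the interface parameter.
For the proof, we show that on a generic metric a failure of transversality must persist to infinite order under all perturbations of the metric.
We then use homogenization and rapidly oscillating approximate solutions to turn this persistence into infinitely many identities along the orbit, and we show that they are incompatible with the behavior of the orbit near an equilibrium.
\end{abstract}

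\maketitle

\section{Introduction}\label{S:Intro}

\subsection{Problem settings and main results}
Let $M$ be a closed connected smooth manifold of dimension $n\geq2$, and let $f\in C^\infty(\R)$.
For a smooth Riemannian metric $g$ on $M$, we consider
\begin{align}\label{E:Heat}
  \partial_tu=\Delta_gu+f(u).
\end{align}
This is the $L^2$-gradient flow of $\int_M\{\frac12|du|_g^2+W(u)\}\,d\mathrm{vol}_g$, where $W'=-f$.
The basic example is the Allen--Cahn nonlinearity $f(u)=u-u^3$.

An equilibrium $e$ of \eqref{E:Heat} is \emph{hyperbolic} if $\Delta_g+f'(e)$ has trivial kernel.
A \emph{connecting orbit} is a smooth solution $u$ on $M\times\R$ that converges uniformly to equilibria $e_\pm$ as $t\to\pm\infty$.
When $e_\pm$ are hyperbolic, we call $u$ \emph{transverse} if the adjoint equation
\begin{align}\label{E:Adj}
  -\partial_t\psi=\Delta_g\psi+f'(u)\psi \quad\text{in}\quad M\times\R
\end{align}
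has no bounded solution other than zero.
This is the usual analytic form of the condition that the unstable manifold of $e_-$ and the stable manifold of $e_+$ meet transversally along $u$ (see e.g. \cite{BruPol97}).
We say that \eqref{E:Heat} has the \emph{Morse--Smale property} if all equilibria are hyperbolic and all connecting orbits are transverse.
In that case the connecting orbits from $e_-$ to $e_+$ form a manifold whose dimension is the difference of the Morse indices.
This is the condition on which Morse homology and the structural stability of attractors are based.

The Morse--Smale property is known to be generic when one may replace $f(u)$ by a nearby function $f(x,u)$ \cite{BruPol97}.
In geometric applications, however, the potential is given, and the free parameter is the metric.
The purpose of this paper is to show that the metric is enough.
To our knowledge, this has been open even for $f(u)=u-u^3$.
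All spaces of metrics carry the $C^\infty$-topology.

\begin{theorem}\label{T:Main}
Let $f\in C^\infty(\R)$.
For every $g$ in a residual set of metrics on $M$, each connecting orbit of \eqref{E:Heat} between hyperbolic equilibria is transverse.
If all zeros of $f$ are simple, then \eqref{E:Heat} has the Morse--Smale property for every $g$ in a residual set.
\end{theorem}

The assumption on the zeros is necessary, since a multiple zero of $f$ is a nonhyperbolic equilibrium for every metric.
Thus Theorem \ref{T:Main} determines exactly the smooth functions $f$ for which the Morse--Smale property is generic.
Smaller classes of perturbations also suffice.

\begin{theorem}\label{T:Local}
Let $g_*$ be a metric, let $\omega\subset M$ be a nonempty open set, and let $\cG$ be the space of metrics equal to $g_*$ on $M\setminus\omega$.
If $n=2$, we may also take for $\cG$ the space of such metrics that are conformal to $g_*$.
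Suppose that $\omega=M$ or that $f$ is real analytic.
Then the conclusions of Theorem \ref{T:Main} hold for a residual subset of $\cG$.
\end{theorem}

In the theory of phase transitions, one fixes the metric and varies the thickness of the interface.
In that setting we have the following result.

\begin{theorem}\label{T:AC}
Let $W\in C^\infty(\R)$ have only nondegenerate critical points.
For every $g$ in a residual set of metrics on $M$, the equation
\begin{align*}
  \partial_tu=\Delta_gu-\varepsilon^{-2}W'(u)
\end{align*}
has the Morse--Smale property for almost every $\varepsilon>0$.
\end{theorem}

The proofs are given in Section \ref{S:Proofs}.

\subsection{Idea of the proofs}
The standard proof of generic transversality uses the Sard--Smale theorem.
It requires that no nonzero bounded solution $\psi$ to \eqref{E:Adj} be orthogonal to all first variations of the equation.
A variation of $f(x,u)$ can be localized in time through its dependence on $u$.
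A variation of the metric cannot, and orthogonality only gives relations such as
\begin{align}\label{E:First}
  \int_\R\psi(x,t)\Delta_gu(x,t)\,dt=0, \quad x\in M
\end{align}
(for conformal variations when $n=2$).
We do not try to deduce $\psi=0$ from these relations, and use variations of all orders instead.

First we show that, outside a meager set of metrics, every pair $(u,\psi)$ extends to a smooth family, parametrized by nearby metrics, that solves \eqref{E:Heat} and \eqref{E:Adj} to infinite order.
Next we deduce that the equation
\begin{align}\label{E:IntroDens}
  (1+\sigma(x))(\partial_tu-f(u))=\Delta_gu
\end{align}
and its adjoint equation have formal solutions.
When $n=2$, this is a conformal change.
When $n\geq3$, the equation \eqref{E:IntroDens} does not in general come from a metric, but we reach it as a homogenized limit of laminated metrics.

We then take for $\sigma$ a sum of rapidly oscillating waves.
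The leading terms of the resulting asymptotic expansion are indexed by trees.
Since $n\geq2$, we can separate the contributions of different trees by complexifying the frequencies.
Each tree gives an identity like \eqref{E:First}, and together they give an identity that contains an arbitrary function of three quantities formed from $u(x,\cdot)$ (Theorem \ref{T:Ident}).
This arbitrary function replaces the missing localization in time.
It allows us to isolate times at which $u$ is close to an equilibrium.
There $\partial_tu$ and $\psi$ are governed by eigenvalues of opposite signs, and this gives a contradiction.

\subsection{Literature overview}
On an interval, transversality between hyperbolic equilibria is automatic by the results of Henry \cite{Hen85} and Angenent \cite{Ang86}; for the circle, see \cite{JolRau10}.
It can fail in higher dimensions \cite{Pol94}.
The closest earlier result to ours is the theorem of Brunovsk\'y and Pol\'a\v{c}ik \cite{BruPol97}, which gives the Morse--Smale property on a bounded domain for generic $f(x,u)$.
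Brunovsk\'y, Joly, and Raugel \cite{BrJoRa19} proved generic transversality for $f(x,u,\nabla u)$, and Brunovsk\'y and Raugel \cite{BruRau03} treated damped wave equations, also making use of the asymptotics of the orbit and of the adjoint solution.
These works perturb the nonlinearity.
For the consequences of the Morse--Smale property, we refer to \cite{HaMaOl02}.

For stationary problems, genericity with respect to the metric is classical, see Uhlenbeck \cite{Uhl76} and White \cite{Whi91}.
Smith \cite{Smi13} studied the stationary Allen--Cahn equation for generic metrics and applied Morse homology to its bifurcations.
Thus the hyperbolicity assertion in Theorem \ref{T:Main} is of a known type, and the new assertion is transversality.
The Allen--Cahn energy is used in the min-max theory of minimal hypersurfaces \cite{Gua18}.
Chen and Gaspar \cite{CheGas23} constructed connecting orbits for it by passing through perturbed energies, and Weber \cite{Web13} obtained the Morse--Smale condition for the heat flow of loops by perturbing the functional.

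Several of our tools have earlier sources.
Differentiating a degeneracy condition once more and testing it with rapidly oscillating functions is Henry's method for perturbations of the boundary in elliptic problems \cite{Hen05}.
Interactions of several waves in higher order variations are used in inverse problems \cite{KuLaUh18}.
Laminates are standard in homogenization \cite{Tar09}, and expansions indexed by rooted trees are familiar from numerical analysis \cite{But63}.
For the covering of zeros of finite order by hypersurfaces, compare \cite{Bar99}.

\subsection{Organization of this paper}
Section \ref{S:Prelim} contains notations and facts on connecting orbits and equilibria.
In Section \ref{S:Pers} we study solutions that persist to infinite order and state the identities which they satisfy.
The main results are proved in Section \ref{S:Proofs}.
In Section \ref{S:Exp} we prove the identities by an asymptotic expansion.

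\section{Preliminaries}\label{S:Prelim}
We work in the setting of Theorem \ref{T:Local}, which contains that of Theorem \ref{T:Main}.
We freely use interior parabolic estimates and the maximum principle \cite{Lie96}.
We also use unique continuation \cite{Aro57}: if $c$ is bounded, a solution to $\Delta_gv+cv=0$ on $M$ that vanishes on a nonempty open set is zero.

\subsection{Linearized operators}
Fix $p>n+2$ and let $M_k=M\times[k,k+1]$ for $k\in\mathbb{Z}$.
For $r\in\{1,\infty\}$, let $X_r$ and $Y_r$ be the Banach spaces of functions on $M\times\R$ with norms
\begin{align*}
  \|v\|_{X_r}=\bigl\|(\|v\|_{W_p^{2,1}(M_k)})_k\bigr\|_{\ell^r}, \quad
  \|v\|_{Y_r}=\bigl\|(\|v\|_{L^p(M_k)})_k\bigr\|_{\ell^r}.
\end{align*}
The embedding $W_p^{2,1}(M_k)\subset C(M_k)$ is compact.
Let $B_r$ be the Fr\'echet space of smooth functions $v$ such that $(\|v\|_{C^j(M_k)})_k\in\ell^r$ for every $j$.

In this and the next subsection, $u$ is a connecting orbit between hyperbolic equilibria $e_\pm$.
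Then $u\in B_\infty$.
We set
\begin{align*}
  H_\pm=\Delta_g+f'(e_\pm), \quad D=\partial_t-\Delta_g-f'(u), \quad D^*=-\partial_t-\Delta_g-f'(u).
\end{align*}
Interior estimates give the following property, and the same for $D^*$:
\begin{itemize}
  \item[(R)] if a set of functions $v$ is bounded in $X_r$ and the functions $Dv$ are bounded in $B_r$, then the set is bounded in $B_r$.
\end{itemize}

\begin{lemma}\label{L:Fred}
For $r\in\{1,\infty\}$, the operators $D,D^*\colon X_r\to Y_r$ are Fredholm.
They are invertible if $u$ is independent of $t$.
\end{lemma}

\begin{proof}
By reversing time, it is enough to consider $D$.
Since $H_\pm$ is self-adjoint and invertible, the spectral theorem gives a Green operator for $D_\pm=\partial_t-H_\pm$ whose norm on $L^2(M)$ is at most $e^{-c|t-s|}$ with $c>0$.
Together with the interior $L^p$-estimate, this shows that $D_\pm\colon X_r\to Y_r$ is invertible.

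Take smooth functions $\eta_\pm(t)$ with $\eta_+^2+\eta_-^2=1$ and $\eta_\pm=1$ for $\pm t\geq1$.
Let $K=\sum_\pm\eta_\pm D_\pm^{-1}\eta_\pm$ and $c_\pm=\eta_\pm(f'(e_\pm)-f'(u))$.
Then
\begin{align*}
  DK-I=\sum_\pm(c_\pm+\eta_\pm')D_\pm^{-1}\eta_\pm, \quad
  KD-I=\sum_\pm\eta_\pm D_\pm^{-1}(c_\pm-\eta_\pm').
\end{align*}
Both operators are compact, because multiplication by a bounded function that tends to zero uniformly as $|t|\to\infty$ is compact from $X_r$ to $Y_r$.
\end{proof}

The same argument shows that $\partial_t-\Delta_g+1\colon X_\infty\to Y_\infty$ is invertible.

\subsection{Behavior at infinity}
The next lemma is classical (cf. \cite{AgmNir63,BruPol97}).
We include a proof.

\begin{lemma}\label{L:Asymp}
Suppose that $\partial_tu\not\equiv0$ and that $\psi\not\equiv0$ is a bounded solution to \eqref{E:Adj}.
Then $H_\pm$ has eigenvalues $\nu_\pm$ and $\mu_\pm$, with nonzero eigenfunctions $\varphi_\pm$ and $\vartheta_\pm$, such that
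\begin{align}\label{E:Signs}
  \nu_+<0<\nu_-, \quad \mu_-<0<\mu_+,
\end{align}
and, for every $j\geq0$,
\begin{align}\label{E:Asymp}
  e^{-\nu_\pm t}\partial_t^{j+1}u\to\nu_\pm^j\varphi_\pm, \quad
  e^{\mu_\pm t}\partial_t^j\psi\to(-\mu_\pm)^j\vartheta_\pm
\end{align}
uniformly on $M$ as $t\to\pm\infty$.
In particular, $\psi\in B_1$.
\end{lemma}

\begin{proof}
Norms and inner products in this proof are those of $L^2(M)$.
Let $v=u-e_+$, and let $v^+$ and $v^-$ be its components in the positive and negative spectral subspaces of $H_+$.
For large $t$ we have $\frac{d}{dt}(\|v^+\|^2-\|v^-\|^2)\geq c\|v\|^2$ with $c>0$, and thus $c\int_t^\infty\|v\|^2\,ds\leq\|v(t)\|^2$.
Hence this integral decays exponentially, and by interior estimates so do $u-e_+$ and all its derivatives.
The same argument applies to $u-e_-$ as $t\to-\infty$.

Now let $v\not\equiv0$ be a bounded solution to $\partial_tv=H(t)v$, where $H(t)=\Delta_g+f'(u(\cdot,t))$.
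Where $v(t)\neq0$, the quotient $\Lambda=\langle Hv,v\rangle/\|v\|^2$ satisfies
\begin{align*}
  \frac{d}{dt}\log\|v\|=\Lambda\leq\sup f'(u), \quad \frac{d\Lambda}{dt}\geq-\sup_M|\partial_tf'(u)|,
\end{align*}
and the last function is integrable on $\R$.
By these inequalities and forward uniqueness, $v(t)\neq0$ for all $t$, and $\Lambda$ has limits as $t\to\pm\infty$.
The limit at $+\infty$ is finite, and so is the limit at $-\infty$ since $v$ is bounded.
Fix one end and let $\nu$ be the limit there.
Then $y=e^{-\nu t}v$ satisfies $\|y\|=e^{o(|t|)}$, so $\partial_ty-(H_\pm-\nu)y$ decays exponentially.
We apply the variation of constants formula in the positive, negative, and zero spectral subspaces of $H_\pm-\nu$ to find that $y$ converges exponentially to an element $\varphi$ of $\ker(H_\pm-\nu)$.
Since $\|y\|=e^{o(|t|)}$, we have $\varphi\neq0$.
By interior estimates, $y-\varphi$ tends to zero with all derivatives.
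Moreover, $\nu\neq0$ by hyperbolicity, and its sign is determined by the boundedness of $v$.

Taking $v=\partial_tu$, we get the assertions on $u$.
Those on $\psi$ follow by reversing time.
\end{proof}

\subsection{Nonconstant equilibria}
A nonconstant equilibrium $e$ is not constant on any nonempty open set.
Indeed, if $e=c$ on such a set, then $f(c)=0$, and unique continuation applies to $e-c$.
We also recall that an eigenfunction of $\Delta_g+f'(e)$ has no zeros if it belongs to the largest eigenvalue, and changes sign otherwise.
For $\nu\in\R$, let
\begin{align}\label{E:Q}
  Q_\nu(s)=f(s)f''(s)+\nu^2-\nu f'(s), \quad s\in\R.
\end{align}

\begin{lemma}\label{L:Point}
Let $e$ be a nonconstant hyperbolic equilibrium.
Let $\cN\subset\R\setminus\{0\}$ be a finite set that does not contain the largest eigenvalue of $\Delta_g+f'(e)$, and let $\Theta=ff''\prod_{\nu\in\cN}Q_\nu$.
Then $\Theta(e)\neq0$ on a nonempty open subset of $\omega$.
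\end{lemma}

\begin{proof}
It suffices to show that $\Theta\not\equiv0$ on the interval $I=e(M)$.
This is clear if $\omega=M$.
If $f$ is analytic, then $\Theta$ will have finitely many zeros in $I$, and their preimage under $e$ is nowhere dense.

Suppose that $f(s)=as+b$ on $I$.
If $a=0$, then $\Delta_ge$ is constant and hence so is $e$.
If $a\neq0$, then $e+b/a$ lies in the kernel of $\Delta_g+f'(e)$.
Both cases are excluded, so $\{s\in I\mid f''(s)\neq0\}$ has a component $I'$, which is a nondegenerate interval.

Assume that $\Theta\equiv0$ on $I$.
Since $f$ has at most two zeros in $I'$, the closed sets $\{Q_\nu=0\}$, $\nu\in\cN$, cover $I'$, and the union of their interiors is dense in $I'$.
On a subinterval of $I'$ where $Q_\nu=0$, differentiation gives
\begin{align*}
  ff'''=-(f'-\nu)f''=-\nu^{-1}f(f'')^2,
\end{align*}
so that $(1/f'')'=1/\nu$.
By continuity and connectedness, only one $\nu\in\cN$ occurs.
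Thus $Q_\nu=0$ and $f''(s)=\nu/(s-c)$ on $I'$ for some $c\notin I'$.
In particular, $|f''|$ is bounded away from zero on $I'$, so $I'=I$.
The equation $Q_\nu=0$ now reads $f(s)=(f'(s)-\nu)(s-c)$, and therefore
\begin{align*}
  (\Delta_g+f'(e))(e-c)=-f(e)+f'(e)(e-c)=\nu(e-c).
\end{align*}
Since $e-c$ has no zeros, $\nu$ is the largest eigenvalue, which is a contradiction.
\end{proof}

\subsection{The space of metrics}
We describe $g\in\cG$ by a positive definite symmetric tensor field $A$.
If $n=2$, we take $A=g$.
If $n\geq3$, we take $A=\rho g^{-1}$, where $d\mathrm{vol}_g=\rho\,d\mathrm{vol}_{g_*}$.
In the latter case,
\begin{align}\label{E:Cond}
  \rho=(\det A)^{1/(n-2)}, \quad \Delta_gv=\rho^{-1}\Div(A\,dv),
\end{align}
where $\det$ and $\Div$ refer to $g_*$.
Let $A_*$ correspond to $g_*$.
Let $\cH$ be the separable Fr\'echet space of smooth symmetric tensor fields of the same type as $A$ that vanish on $M\setminus\omega$; in the conformal case, we keep only the fields pointwise proportional to $g_*$.
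Then $g\mapsto A$ is a homeomorphism from $\cG$ onto the open set $\cA$ of positive definite elements of $A_*+\cH$.

Let $\cE$ be the completion of $\cH$ in the norm
\begin{align*}
  \|h\|_{\cE}=\|h\|_{C^1}\quad(n=2), \qquad \|h\|_{\cE}=\|h\|_{C^0}+\|\Div h\|_{C^0}\quad(n\geq3),
\end{align*}
and let $\cU$ be the open set of positive definite elements of $A_*+\cE$.
We also write $\Delta_A$ for $\Delta_g$.
Its coefficients in nondivergence form depend smoothly on $A\in\cU$ in the sup-norm.
The choice of the weak norm for $n\geq3$ is essential in Lemma \ref{L:Dens}.

We call a closed subset $K$ of $\cA$ \emph{thin} if there is $h\in\cH$ such that $\{s\in\R\mid A+sh\in K\}$ has measure zero for every $A\in A_*+\cH$.
A set is \emph{negligible} if it is contained in a countable union of thin sets.
Thin sets are nowhere dense, so the complement of a negligible set is residual in the Baire space $\cA$.

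\section{Persistent solutions}\label{S:Pers}
Let $X$ and $Y$ be Banach spaces, and let $F\colon\cU\times X\to Y$ be smooth.
We call a zero $(A,v)$ of $F$ \emph{persistent} if there is a smooth map $\cS$ from a neighborhood of $A$ in $\cU$ to $X$ such that $\cS(A)=v$ and $F(\cdot,\cS(\cdot))$ vanishes to infinite order at $A$.
We use the same term for maps defined only on an open subset of $\cU\times X$.
The following result requires no surjectivity assumption.

\begin{theorem}\label{T:Pers}
Let $Z\subset\cA\times X$ be a set of zeros of $F$ at which $\partial_vF$ is Fredholm.
Suppose that $Z$ is separable as a subset of $\cU\times X$.
Then the set of $A$ for which some $(A,v)\in Z$ is not persistent is negligible.
\end{theorem}

\begin{proof}
Near a point of $Z$, the Lyapunov--Schmidt reduction gives a smooth map $v(A,a)$, defined on an open subset of $\cU\times\R^k$, such that $G(A,a)=F(A,v(A,a))$ takes values in a finite dimensional space and all nearby zeros of $F$ are of the form $(A,v(A,a))$.
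Persistent zeros of $G$ give persistent zeros of $F$, and countably many such neighborhoods cover $Z$.
Hence it suffices to show, for any smooth map $G$ from an open subset of $\cU\times\R^k$ to a finite dimensional space, that its nonpersistent zeros in $\cA\times\R^k$ project onto a negligible set.
We argue by induction on $k$.

Fix a countable dense set $\cH_0\subset\cH$.
At a nonpersistent zero, $G$ vanishes to finite order, since otherwise we could take a constant $\cS$.
Therefore at this point $\phi=0$ and $d\phi\neq0$ for some function $\phi$ obtained from a component of $G$ by finitely many (possibly zero) differentiations in directions from $\cH_0$ and in the variables $a_i$.
There are countably many such functions, so we fix one of them.

By the implicit function theorem and the separability of $\cE$, the set $\{\phi=0,\ \partial_a\phi\neq0\}$ is covered by countably many smooth graphs $a=a(A,b)$, where $(A,b)$ ranges over an open subset of $\cU\times\R^{k-1}$.
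A nonpersistent zero of $G$ on such a graph gives a nonpersistent zero of $G(A,a(A,b))$, and the induction hypothesis applies.
This case does not occur when $k=0$.

The remaining points lie in one of the sets
\begin{align*}
  Z_h=\{(A,a)\mid A\in\cA,\ \phi=0,\ \partial_a\phi=0,\ \partial_h\phi\neq0\}, \quad h\in\cH_0.
\end{align*}
Since $Z_h$ is locally closed, it is a countable union of closed subsets of $\cA\times\R^k$ on which $a$ is bounded.
Their projections to $\cA$ are closed.
For fixed $A$, the conditions $\phi(A+sh,a)=0$ and $\partial_h\phi(A+sh,a)\neq0$ define a $k$-dimensional manifold in $\R\times\R^k$.
The points on it that come from $Z_h$ are critical points of the function $s$.
By Sard's theorem, the projections are thin.
\end{proof}

We apply Theorem \ref{T:Pers} to the smooth map
\begin{align}\label{E:F}
  \begin{gathered}
    F\colon\cU\times X_\infty\times X_1\to Y_\infty\times Y_1, \\
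    F(A,u,\psi)=\bigl(N(u)-\Delta_Au,\ \widehat N(u,\psi)-\Delta_A\psi\bigr),
  \end{gathered}
\end{align}
where
\begin{align*}
  N(u)=\partial_tu-f(u), \quad \widehat N(u,\psi)=-\partial_t\psi-f'(u)\psi.
\end{align*}
From now on, $Z$ is the set of zeros $(A,u,\psi)$ of \eqref{E:F} such that $A\in\cA$ and $u$ is a connecting orbit between hyperbolic equilibria.
At these points, the derivative of $F$ in $(u,\psi)$ is triangular with diagonal entries $D$ and $D^*$, so it is Fredholm by Lemma \ref{L:Fred}.

The set $Z$ is separable.
Indeed, it is a subset of the separable metric space $\cU\times C(M\times[-\infty,\infty])\times X_1$.
If $(A_j,u_j,\psi_j)\in Z$ converges to $(A,u,\psi)\in Z$ in that space, then
\begin{align*}
  (\partial_t-\Delta_{A_j}+1)(u_j-u)=(\Delta_{A_j}-\Delta_A)u+f(u_j)-f(u)+u_j-u\to0 \quad\text{in}\quad Y_\infty.
\end{align*}
The operators on the left converge in norm to an invertible operator, so $u_j\to u$ in $X_\infty$.
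Consequently, \emph{for $A$ outside a negligible set, every $(A,u,\psi)\in Z$ is persistent}.

Let us show that a persistent solution can also be continued under a change of the density.
For $l\geq1$, we use the finite dimensional algebra
\begin{align*}
  \mathfrak{r}_l=\C[\zeta_0,\zeta_1,\dots,\zeta_l]/(\zeta_0^{l+1},\zeta_1^2,\dots,\zeta_l^2).
\end{align*}
A smooth map is applied to a polynomial in $\zeta$ by means of its complexified Taylor series at the constant term, which is a finite sum.
For instance, if $U$ has constant term $u$, then $f(U)=\sum_jf^{(j)}(u)(U-u)^j/j!$.
By the chain rule, this convention is compatible with composition.

\begin{lemma}\label{L:Dens}
Let $(A,u,\psi)\in Z$ be persistent, let $g$ be the corresponding metric, and let $x_0\in\omega$.
There is a coordinate ball $O\subset\omega$ around $x_0$ with the following property.
For $\sigma_1,\dots,\sigma_l\in C_c^\infty(O;\C)$ and $\sigma=\sum_{j=1}^l\zeta_j\sigma_j$, there exist $U\in X_\infty\otimes\mathfrak{r}_l$ and $\Psi\in X_1\otimes\mathfrak{r}_l$, with constant terms $u$ and $\psi$, such that
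\begin{align}\label{E:Dens}
  (1+\zeta_0\sigma)N(U)=\Delta_gU, \quad (1+\zeta_0\sigma)\widehat N(U,\Psi)=\Delta_g\Psi.
\end{align}
The norms of their coefficients are at most $C(1+\sum_j\|\sigma_j\|_{C^1})^C$, where $C$ is independent of $\sigma_1,\dots,\sigma_l$.
\end{lemma}

\begin{proof}
Let $\cS$ be the map in the definition of persistence.
If $h\in\cE\otimes\mathfrak{r}_l$ has no constant term, then
\begin{align}\label{E:Flat}
  F(A+h,\cS(A+h))=0,
\end{align}
and $\cS(A+h)$ is bounded polynomially in terms of $h$.
If $n=2$, we take $h=\zeta_0\sigma g$, and \eqref{E:Dens} follows from the conformal covariance of the Laplacian.

Let $n\geq3$.
Take coordinate balls $O\Subset O'\Subset\omega$ around $x_0$, a function $\chi_0\in C_c^\infty(O')$ equal to one on $O$, and smooth $g$-orthonormal vector fields $V_1,V_2$ on $O'$ with $dx^1(V_i)=0$.
Set $B=\rho(V_1\otimes V_1-V_2\otimes V_2)$.
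By \eqref{E:Cond}, the density that corresponds to $A+bB$ is $\rho(1-b^2)^{1/(n-2)}$.
The formal series
\begin{align*}
  R(s)=\sum_{j\geq0}(-1)^j\binom{1/(n-2)}{j}\binom{2j}{j}s^j=1-\frac{2s}{n-2}+\cdots
\end{align*}
has a nonzero linear term, so there are numbers $r_j$ with $R(\sum_{j\geq1}r_js^j)=1+s$.
For $\delta>0$, we define
\begin{align*}
  y=\sum_{j\geq1}r_j\zeta_0^{j-1}\sigma^j, \quad
  b_\delta=ye^{ix^1/\delta}+\zeta_0\chi_0e^{-ix^1/\delta}, \quad
  (U_\delta,\Psi_\delta)=\cS(A+b_\delta B).
\end{align*}
Since $B\,dx^1=0$, the exponentials are not differentiated in $\Div(b_\delta B)$.
Hence $b_\delta B$ is bounded in $\cE\otimes\mathfrak{r}_l$, and $(U_\delta,\Psi_\delta)$ satisfies the required polynomial bound uniformly in $\delta$.
Along a sequence $\delta\to0$, its coefficients converge uniformly and weakly in $W_p^{2,1}$ on each $M_k$.
The limit $(U,\Psi)$ satisfies the same bound.

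Expanding in powers of $e^{ix^1/\delta}$, we see that the coefficients of $\rho_\delta=\rho(1-b_\delta^2)^{1/(n-2)}$ converge weakly-$*$ in $L^\infty(M)$ to those of $\rho R(\zeta_0y)=\rho(1+\zeta_0\sigma)$.
By \eqref{E:Flat}, for $\phi\in C_c^\infty(M\times\R)$ we have
\begin{align*}
  -\iint\rho_\delta\{U_\delta\partial_t\phi+f(U_\delta)\phi\}\,d\mathrm{vol}_{g_*}dt
  =\iint U_\delta\Div\bigl((A+b_\delta B)\,d\phi\bigr)\,d\mathrm{vol}_{g_*}dt.
\end{align*}
Again by $B\,dx^1=0$, the function $\Div(b_\delta B\,d\phi)$ tends to zero weakly-$*$ in $L^\infty$.
Letting $\delta\to0$, we obtain the first equation of \eqref{E:Dens}.
The second one follows in the same way.
\end{proof}

Now we state the identities.
For $(A,u,\psi)\in Z$, let
\begin{align*}
  L=\partial_t-f'(u), \quad L^*=-\partial_t-f'(u),
\end{align*}
and define, for $j=1,2$,
\begin{align}\label{E:Data}
  \begin{alignedat}{3}
    q&=-f''(u), &\qquad w_0&=N(u), &\qquad w_j&=Lw_{j-1}, \\
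    \hat q&=-f'''(u)\psi, &\qquad \hat w_0&=L^*\psi, &\qquad \hat w_j&=L^*\hat w_{j-1}+q\psi w_{j-1}.
  \end{alignedat}
\end{align}
We write $z=(q,w_0,w_1,w_2)$ and $\hat z=(\hat q,\hat w_0,\hat w_1,\hat w_2)$.
The components of $z$ belong to $B_\infty$ and those of $\hat z$ to $B_1$.

\begin{theorem}\label{T:Ident}
Let $(A,u,\psi)\in Z$ be persistent.
For $\Phi\in C^1(\R^3)$, define a function on $\R^4$ by $P(q,w_0,w_1,w_2)=w_0^2\,\Phi(qw_0,qw_1,qw_2)$.
Then
\begin{align}\label{E:Ident}
  \int_\R\nabla P(z(x,t))\cdot\hat z(x,t)\,dt=0 \quad\text{for all}\quad x\in\omega.
\end{align}
\end{theorem}

We prove this theorem in Section \ref{S:Exp}.

\section{Proofs of the main results}\label{S:Proofs}
We show that the exceptional sets in Theorem \ref{T:Local} are negligible.
Theorem \ref{T:Main} is the case $\omega=M$.

\subsection{Transversality}
Let $A$ be such that every $(A,u,\psi)\in Z$ is persistent.
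Suppose that $u$ is a connecting orbit between hyperbolic equilibria and that $\psi\not\equiv0$ is a bounded solution to \eqref{E:Adj}.
Then $\partial_tu\not\equiv0$ by the last assertion of Lemma \ref{L:Fred}.
Hence Lemma \ref{L:Asymp} applies, $(A,u,\psi)\in Z$, and \eqref{E:Ident} holds.
We derive a contradiction in four steps.

\smallskip
\emph{Step 1: choice of an end and a point.}
Let $\kappa_\pm$ be the largest eigenvalue of $H_\pm$.
By \eqref{E:Signs}, we have $\kappa_\pm>0$, and thus $\varphi_+$ and $\vartheta_-$ change sign.
If $\nu_-=\kappa_-$, then $\partial_tu$ has a fixed sign near $t=-\infty$, and hence for all $t$ by the maximum principle.
This is impossible since $\varphi_+$ changes sign.
Thus $\nu_-\neq\kappa_-$.
The same argument for $\psi$, backward in time, gives $\mu_+\neq\kappa_+$.

The equilibria $e_\pm$ are not both constant.
Otherwise they would be distinct constants, because the energy strictly decreases.
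Then $u-e_+$ would have a fixed sign by the maximum principle, whereas $e^{-\nu_+t}(u-e_+)\to\varphi_+/\nu_+$ as $t\to+\infty$.

If $e_-$ is nonconstant, we choose the end $t\to-\infty$ and set
\begin{align*}
  (e,\nu,\mu)=(e_-,\nu_-,\mu_-), \quad \cN=\{\nu_-,\mu_-,\nu_+\}.
\end{align*}
Otherwise we choose the end $t\to+\infty$ and set
\begin{align*}
  (e,\nu,\mu)=(e_+,\nu_+,\mu_+), \quad \cN=\{\nu_+,\mu_+\}.
\end{align*}
In both cases $\mu\nu<0$, and Lemma \ref{L:Point} applies.
By unique continuation, we can fix $x\in\omega$ at which none of $\Theta(e)$, $\varphi_\pm$,  and $\vartheta_\pm$ vanishes.
In the rest of this subsection, all functions are evaluated at $x$.
We write $s=e(x)$ and $f_j=f^{(j)}(s)$, so that
\begin{align}\label{E:Good}
  f_0f_2\neq0, \qquad Q_{\nu'}(s)\neq0 \quad\text{for all}\quad \nu'\in\cN.
\end{align}

\smallskip
\emph{Step 2: asymptotics at the chosen end.}
Let $\gamma=qw_0$.
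Where $\gamma\neq0$, we set
\begin{align*}
  \beta=\frac{w_1}{w_0}, \quad \beta_1=\frac{w_2}{w_0}-\beta^2.
\end{align*}
By $w_j=Lw_{j-1}$, we have $\beta_1=\partial_t\beta$.
If we regard $\beta$ and $\beta_1$ as functions of $z$, their derivatives in the direction $\hat z$ are
\begin{align*}
  \hat\beta=\frac{\hat w_1-\beta\hat w_0}{w_0}, \quad
  \hat\beta_1=\frac{\hat w_2-(w_2/w_0)\hat w_0}{w_0}-2\beta\hat\beta.
\end{align*}
At the chosen end, we have $q\to-f_2$ and $w_j\to-f_0(-f_1)^j$.
Thus $\gamma\to f_0f_2\neq0$ and $\beta\to-f_1$.
We differentiate
\begin{align*}
  \beta=\frac{\partial_t^2u-f'(u)\partial_tu}{w_0}-f'(u)
\end{align*}
and use \eqref{E:Asymp} to get
\begin{align}\label{E:Beta}
  \partial_t\beta=-\frac{Q_\nu(s)+o(1)}{f_0}\,\partial_tu, \quad
  \partial_t^2\beta=-\frac{\nu Q_\nu(s)+o(1)}{f_0}\,\partial_tu.
\end{align}
Next, let $a=\mu-f_1$.
By \eqref{E:Asymp} and \eqref{E:Data},
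\begin{align*}
  \frac{\hat w_0}{\psi}\to a, \quad
  \frac{\hat w_1}{\psi}\to a^2+f_0f_2, \quad
  \frac{\hat w_2}{\psi}\to a^3+(a-f_1)f_0f_2.
\end{align*}
Since $Q_\mu(s)=a(a+f_1)+f_0f_2$, it follows that
\begin{align}\label{E:BetaHat}
  \frac{\hat\beta}{\psi}\to-\frac{Q_\mu(s)}{f_0}, \quad
  \frac{\hat\beta_1}{\psi}\to-\frac{(a-f_1)Q_\mu(s)+2f_1Q_\mu(s)}{f_0}=-\frac{\mu Q_\mu(s)}{f_0}.
\end{align}

Let $\cT$ be an open half-line sufficiently far out at the chosen end.
By \eqref{E:Good} and \eqref{E:Beta}, $\beta$ is a diffeomorphism from $\cT$ onto a short open interval $J$ with endpoint $-f_1$.
Hence $\beta_1=\Xi(\beta)$ on $\cT$ for a smooth function $\Xi\colon J\to\R\setminus\{0\}$, and
\begin{align}\label{E:Xi}
  \Xi'(b)\to\nu, \quad \frac{\Xi(b)}{b+f_1}\to\nu \quad\text{as}\quad b\to-f_1.
\end{align}
By \eqref{E:BetaHat}, the quotient $(\hat\beta_1-\Xi'(\beta)\hat\beta)/\psi$ tends to $(\nu-\mu)Q_\mu(s)/f_0\neq0$.
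After shrinking $\cT$, we may therefore assume that
\begin{align}\label{E:Sign}
  \hat\beta_1-\Xi'(\beta)\hat\beta \quad\text{is nonzero and has a constant sign on}\quad \cT.
\end{align}

\smallskip
\emph{Step 3: the other end.}
Take $\theta\in C_c^\infty(\R\setminus\{0\})$ equal to one near $f_0f_2$, and shrink $\cT$ so that $\theta(\gamma)=1$ on $\cT$.
Let
\begin{align*}
  \Sigma=\{t\in\R\mid\gamma(t)\in\operatorname{supp}\theta,\ \beta(t)\in J,\ \beta_1(t)=\Xi(\beta(t))\}\supset\cT.
\end{align*}
We claim that $\Sigma\setminus\cT$ is bounded if $\operatorname{supp}\theta$ and $J$ are small enough.

If the equilibrium at the other end is constant, then $w_0\to0$ and $\gamma\to0$ there, which proves the claim.
Otherwise the chosen end is $-\infty$.
Let $s_+=e_+(x)$.
As $t\to+\infty$, we have $\gamma\to(ff'')(s_+)$, and $\beta\to-f'(s_+)$ if the first limit is nonzero.
Hence the claim is clear unless
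\begin{align*}
  (ff'')(s_+)=f_0f_2, \quad f'(s_+)=f_1.
\end{align*}
In this last case, $Q_{\nu_+}(s_+)=Q_{\nu_+}(s)\neq0$ by \eqref{E:Q} and \eqref{E:Good}.
The computation \eqref{E:Beta} at $+\infty$ then gives $\beta_1/(\beta+f_1)\to\nu_+<0$.
On the other hand, $\Xi(b)/(b+f_1)>0$ on a small $J$ by \eqref{E:Xi} and $\nu=\nu_->0$.
Thus the claim holds in all cases.

\smallskip
\emph{Step 4: localization in time.}
Let $\eta\in C_c^\infty(J)$, let $\Upsilon\in C_c^\infty(\R)$ satisfy $\Upsilon'(0)=1$, and let $\delta>0$.
The map $(qw_0,qw_1,qw_2)\mapsto(\gamma,\beta,\beta_1)$ is a diffeomorphism of $(\R\setminus\{0\})\times\R^2$.
Hence
\begin{align*}
  P=w_0^2\,\theta(\gamma)\,\eta(\beta)\,\delta\,\Upsilon\left(\frac{\beta_1-\Xi(\beta)}{\delta}\right),
\end{align*}
extended by zero, is admissible in \eqref{E:Ident}.
Where $\gamma(t)\in\operatorname{supp}\theta$, the function $|w_0(t)|$ is bounded away from zero.
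Thus the integrand in \eqref{E:Ident} is bounded by $C|\hat z|$ uniformly in $\delta\leq1$.
As $\delta\to0$, only the term in which $\Upsilon$ is differentiated survives, and only at times in $\Sigma$.
By dominated convergence,
\begin{align}\label{E:Loc}
  \int_\Sigma w_0^2\,\theta(\gamma)\,\eta(\beta)\{\hat\beta_1-\Xi'(\beta)\hat\beta\}\,dt=0.
\end{align}
This says that a locally finite signed measure on $J$ vanishes.
Hence \eqref{E:Loc} also holds when $\eta$ is the indicator function of a compact subset of $J$.

Consider the map $\pi=(\beta|_{\cT})^{-1}\circ\beta$.
It is smooth in a neighborhood of $\Sigma$, and $\pi'=\beta_1/\Xi(\beta)=1$ on $\Sigma$.
By the area formula and Step 3, the $\sigma$-compact set $\pi(\Sigma\setminus\cT)$ has finite measure.
Since $\cT$ has infinite measure, there is a compact set $K\subset\cT\setminus\pi(\Sigma\setminus\cT)$ of positive measure.
We take for $\eta$ the indicator function of $\beta(K)$.
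Then \eqref{E:Loc} becomes
\begin{align*}
  \int_Kw_0^2\{\hat\beta_1-\Xi'(\beta)\hat\beta\}\,dt=0,
\end{align*}
which contradicts \eqref{E:Sign}.
This proves the transversality assertions of Theorems \ref{T:Main} and \ref{T:Local}.

\subsection{Hyperbolicity}
Suppose that the zeros of $f$ are simple.
We apply Theorem \ref{T:Pers} to the map $(A,e)\mapsto\Delta_Ae+f(e)$ from $\cU\times W^{2,p}(M)$ to $L^p(M)$.
Outside a negligible set of $A$, every equilibrium $e$ is persistent.
Let $\phi\neq0$ lie in the kernel of $\Delta_g+f'(e)$ for such an equilibrium.
We differentiate the equation once along $\cS$ and test the result with $\phi$.

If $n=2$, conformal variations give $f(e)\phi=0$ on $\omega$.
If $n\geq3$, we use \eqref{E:Cond} to get
\begin{align*}
  \frac12(de\otimes d\phi+d\phi\otimes de)=\frac{f(e)\phi}{n-2}\,g \quad\text{on}\quad \omega.
\end{align*}
The left-hand side has rank at most two, so again $f(e)\phi=0$ on $\omega$.
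Since the zero set of $\phi$ is nowhere dense and the zeros of $f$ are isolated, $e$ is constant on an open set, and hence on $M$.
Thus all nonconstant equilibria are hyperbolic outside a negligible set.

We apply this conclusion also to $f_c(s)=f'(c)s$ for each of the at most countably many zeros $c$ of $f$.
If the constant equilibrium $c$ is not hyperbolic, then a nonzero element of the kernel of $\Delta_g+f'(c)$ is nonconstant, since $f'(c)\neq0$.
It is a nonhyperbolic equilibrium for $f_c$.
Hence this case also occurs only on a negligible set, and Theorems \ref{T:Main} and \ref{T:Local} are proved.

\subsection{Proof of Theorem \ref{T:AC}}
Let $f=-W'$ and let $\cG$ be the space of all metrics, so that $\cA$ is an open cone in $\cH$.
After a rescaling of time, the equation in Theorem \ref{T:AC} is \eqref{E:Heat} for the metric $\varepsilon^{-2}g$.
This metric corresponds to $cA$, where $c$ is a fixed nonzero power of $\varepsilon$.

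We have shown that the Morse--Smale property holds outside countably many thin sets.
Let $K$ be one of them, with direction $h$.
For $k\geq1$, the set
\begin{align*}
  K_k=\bigl\{A\in\cA \bigm| \text{$\{c\in[k^{-1},k]\mid cA\in K\}$ has measure at least $k^{-1}$}\bigr\}
\end{align*}
is closed by the reverse Fatou lemma.
For fixed $A$ and $c>0$, the set $\{s\mid c(A+sh)\in K\}$ has measure zero.
By Fubini's theorem, $K_k$ is thin.
If $A$ lies outside all the sets $K_k$ obtained in this way, then the Morse--Smale property holds for $cA$ for almost every $c>0$.
This completes the proof.

\section{Derivation of the identities by an asymptotic expansion}\label{S:Exp}
It remains to prove Theorem \ref{T:Ident}.
We fix a persistent $(A,u,\psi)\in Z$, a point $x_0\in\omega$, and the ball $O$ given by Lemma \ref{L:Dens}.

For a finite rooted tree $\tau$, we define $E(\tau)\in B_\infty$ and $\widehat E(\tau)\in B_1$ recursively.
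Let $\tau_1,\dots,\tau_d$ be the subtrees attached to the root, and write $E_i=E(\tau_i)$ and $\widehat E_i=\widehat E(\tau_i)$.
We set
\begin{align}\label{E:Trees}
  \begin{alignedat}{3}
    &d=0: &\quad E(\tau)&=w_0, &\quad \widehat E(\tau)&=\hat w_0, \\
    &d=1: &\quad E(\tau)&=LE_1, &\quad \widehat E(\tau)&=L^*\widehat E_1+q\psi E_1,
  \end{alignedat}
\end{align}
and, if $d\geq2$,
\begin{align}\label{E:Trees2}
  \begin{aligned}
    E(\tau)&=-f^{(d)}(u)\prod_iE_i, \\
    \widehat E(\tau)&=-f^{(d+1)}(u)\psi\prod_iE_i-f^{(d)}(u)\sum_i\widehat E_i\prod_{j\neq i}E_j.
  \end{aligned}
\end{align}
In all cases, $(E(\tau),\widehat E(\tau))$ is the $d$-th derivative of $(N,\widehat N)$ at $(u,\psi)$ in the directions $(E_i,\widehat E_i)$.

Let $m\geq1$ and $[m]=\{1,\dots,m\}$.
A forest on $[m]$ is a set of rooted trees whose vertex sets partition $[m]$.
For a tree or a forest $\tau$ and a vertex $j$, let $\tau(j)$ be the set consisting of $j$ and all its descendants.
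For $\xi_1,\dots,\xi_m\in\R^n$, regarded as constant covectors on $O$, and for $S\subset[m]$, we write $\xi_S=\sum_{j\in S}\xi_j$.
We call $\xi$ \emph{nonresonant} if $\xi_S\neq0$ for every nonempty $S$.
In that case we set
\begin{align*}
  c_\tau(x,\xi)=\prod_j|\xi_{\tau(j)}|_{g(x)}^{-2},
\end{align*}
where the product is over the vertices of $\tau$.

\begin{lemma}\label{L:Sum}
For each forest $\tau$ on $[m]$ there is a function $I_\tau\in C(M)$, independent of $\xi$, such that
\begin{align}\label{E:Sum}
  \sum_\tau c_\tau(x_0,\xi)I_\tau(x_0)=0
\end{align}
for all nonresonant $\xi$.
If $\tau$ consists of a single tree, then
\begin{align}\label{E:Itau}
  I_\tau=\int_\R\{\hat w_0E(\tau)+w_0\widehat E(\tau)\}\,dt.
\end{align}
\end{lemma}

\begin{proof}
Let $0\leq\chi\in C_c^\infty(O)$ and $\lambda\geq1$.
We write $e_S=e^{i\lambda\xi_S\cdot x}$ on $O$ for $S\neq\emptyset$, and $e_\emptyset=1$ on $M$.
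We apply Lemma \ref{L:Dens} with $l=m+1$ and
\begin{align*}
  \sigma_j=\chi e_{\{j\}} \quad (j\in[m]), \qquad \sigma_l=\chi\overline{e_{[m]}}.
\end{align*}
Write the solution as $(U+\zeta_lU',\Psi+\zeta_l\Psi')$, where $U$, $U'$, $\Psi$, and $\Psi'$ do not contain $\zeta_l$.
From now on, $\sigma=\sum_{j\in[m]}\zeta_j\sigma_j$.
Then $(U,\Psi)$ solves \eqref{E:Dens}, and the coefficient of $\zeta_l$ in the first of the original equations gives
\begin{align*}
  (1+\zeta_0\sigma)(\partial_t-f'(U))U'-\Delta_gU'=-\zeta_0\sigma_lN(U).
\end{align*}
We multiply this by $\Psi$ and integrate by parts on $M\times\R$, which is allowed since the coefficients of $U'$ and $\Psi$ lie in $X_\infty$ and $X_1$.
The left-hand side gives zero by the second equation of \eqref{E:Dens}.
Denoting the coefficient of $\zeta_0^a\prod_{j\in S}\zeta_j$ by the subscript $(a,S)$, we obtain
\begin{align}\label{E:Pair}
  \iint\chi\,\overline{e_{[m]}}\,[\Psi N(U)]_{m,[m]}\,d\mathrm{vol}_g\,dt=0.
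\end{align}

We next expand $U$ and $\Psi$ as $\lambda\to\infty$.
A family $v_\lambda$ is called an \emph{amplitude of order $k$} in $B_r$ if $\lambda^{-k}v_\lambda$ is bounded in $B_r$.
We claim that
\begin{align}\label{E:Decomp}
  U_{a,S}=\sum_{T\subset S,\,|T|\leq a}e_TU_{a,S,T}, \quad
  \Psi_{a,S}=\sum_{T\subset S,\,|T|\leq a}e_T\Psi_{a,S,T},
\end{align}
where $U_{a,S,T}$ and $\Psi_{a,S,T}$ are amplitudes of finite order in $B_\infty$ and $B_1$, supported in $\operatorname{supp}\chi\times\R$ if $T\neq\emptyset$.
We argue by induction on $a+|S|$, the case $a+|S|=0$ being clear.
By \eqref{E:Dens},
\begin{align}\label{E:Rec}
  \begin{aligned}
    DU_{a,S}&=[f(U)-f(u)-f'(u)(U-u)]_{a,S}-\sum_{j\in S}\sigma_j[N(U)]_{a-1,S\setminus\{j\}}, \\
    D^*\Psi_{a,S}&=[(f'(U)-f'(u))\Psi]_{a,S}-\sum_{j\in S}\sigma_j[\widehat N(U,\Psi)]_{a-1,S\setminus\{j\}},
  \end{aligned}
\end{align}
where the sums are absent if $a=0$.
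The first right-hand side involves only coefficients of lower degree.
Since $\zeta_j^2=0$, it has the form $\sum_Te_TR_T$ with the same range of $T$ as in \eqref{E:Decomp} and with amplitudes $R_T$ having the stated support property.

For $T\neq\emptyset$, we have
\begin{align*}
  D(e_Tv)=e_T\bigl(\lambda^2|\xi_T|_g^2v+\lambda D_Tv+Dv\bigr),
\end{align*}
where $D_T$ is a first order differential operator independent of $\lambda$.
We define
\begin{align*}
  v_0=\lambda^{-2}|\xi_T|_g^{-2}R_T, \quad v_{k+1}=-\lambda^{-2}|\xi_T|_g^{-2}(\lambda D_T+D)v_k.
\end{align*}
The order drops by one at each step.
We let $U_{a,S,T}$ be an asymptotic sum of the $v_k$, namely the sum over those $k$ with $\lambda\geq\lambda_k$ for a sequence $\lambda_k$ increasing sufficiently fast.
Then $D(e_TU_{a,S,T})-e_TR_T$ is $O(\lambda^{-k})$ in $B_\infty$ for every $k$.

We define $U_{a,S,\emptyset}$ by \eqref{E:Decomp}.
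It is polynomially bounded in $X_\infty$ by Lemma \ref{L:Dens}, and $DU_{a,S,\emptyset}$ is an amplitude.
Hence $U_{a,S,\emptyset}$ is an amplitude by (R).
Having treated $U_{a,S}$, we apply the same argument to the second equation of \eqref{E:Rec} in $B_1$.
This proves \eqref{E:Decomp}.

We only need precise information on the amplitudes
\begin{align*}
  U_S=U_{|S|,S,S}, \quad \Psi_S=\Psi_{|S|,S,S}.
\end{align*}
A product of amplitudes with indices $(a_i,S_i,T_i)$ contributes to the index $(|S|,S,S)$ only if $T_i=S_i$ and $a_i=|S_i|$ for every $i$.
Thus $U_S$ and $\Psi_S$ are constructed from amplitudes of this special type alone.
By induction on $|S|$, they are of order $-2|S|$.
Indeed, the first term on each right-hand side of \eqref{E:Rec} contributes at order $-2|S|$, and the second one at order $-2|S|+2$.
For the leading part, we therefore choose $j\in S$, apply a derivative of $(N,\widehat N)$ to the amplitudes belonging to a partition of $S\setminus\{j\}$, and multiply by $-\chi\lambda^{-2}|\xi_S|_g^{-2}$.
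Each partition occurs once, since the factorial in Taylor's formula cancels the orderings of its blocks.
Since the factors $\chi|\xi_S|_g^{-2}$ are independent of $t$, it follows from \eqref{E:Trees} and \eqref{E:Trees2} that, for $S\neq\emptyset$,
\begin{align}\label{E:Lead}
  \lambda^{2|S|}(U_S,\Psi_S)\to(-\chi)^{|S|}\sum_\tau c_\tau(\cdot,\xi)\bigl(E(\tau),\widehat E(\tau)\bigr) \quad\text{in}\quad B_\infty\times B_1,
\end{align}
where $\tau$ ranges over the rooted trees with vertex set $S$.

We insert \eqref{E:Decomp} into \eqref{E:Pair}.
A term with $T\neq[m]$ has the nonzero frequency $-\lambda\xi_{[m]\setminus T}$, so its integral is $O(\lambda^{-k})$ for every $k$ by integration by parts.
We multiply \eqref{E:Pair} by $(-\lambda^2)^m$ and use \eqref{E:Lead} in the term with $T=[m]$ to find that
\begin{align*}
  \int_M\chi^{m+1}\sum_\tau c_\tau(x,\xi)I_\tau(x)\,d\mathrm{vol}_g=0.
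\end{align*}
Here $\tau=\{\tau_1,\dots,\tau_d\}$ ranges over the forests on $[m]$, and $I_\tau$ is the time integral of the $d$-th derivative of $(u,\psi)\mapsto\psi N(u)$ in the directions $(E(\tau_i),\widehat E(\tau_i))$.
Letting the support of $\chi$ shrink to $x_0$, we get \eqref{E:Sum}.
For a single tree, the integrand of $I_\tau$ is $\psi LE(\tau)+\widehat E(\tau)w_0$, and \eqref{E:Itau} follows by integration by parts in $t$.
\end{proof}

The next lemma separates the terms of \eqref{E:Sum}.

\begin{lemma}\label{L:Indep}
The functions $\xi\mapsto c_\tau(x_0,\xi)$, where $\tau$ ranges over the forests on $[m]$, are linearly independent on the set of nonresonant $\xi$.
\end{lemma}

\begin{proof}
The functions are rational.
Hence a linear relation among them extends to complex $\xi$ away from the poles, with $|\cdot|_{g(x_0)}^2$ extended as a complex quadratic form.
Since $n\geq2$, there are $\theta_1,\theta_2\in\C^n$ with $|a\theta_1+b\theta_2|_{g(x_0)}^2=ab$ for all $a,b\in\C$.
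For $\xi_j=a_j\theta_1+b_j\theta_2$, we have $|\xi_S|_{g(x_0)}^2=a_Sb_S$, where $a_S=\sum_{j\in S}a_j$ and $b_S=\sum_{j\in S}b_j$.

Fix a forest $\tau$.
The indicator vectors of $\tau(1),\dots,\tau(m)$ form a basis of $\R^m$, as we see by listing descendants before ancestors.
Hence for $r>0$ we can choose $a_j$ and $b_j$ so that
\begin{align*}
  a_{\tau(j)}=r^j, \quad b_{\tau(j)}=r^{-j}, \quad j\in[m].
\end{align*}
Then $c_\tau(x_0,\xi)=1$.
If a nonempty set $S$ is none of the sets $\tau(j)$, then its indicator vector has at least two nonzero coordinates in this basis.
Let $j_1<j_2$ be the smallest and the largest of the corresponding indices.
As $r\to0$, the product $a_Sb_S$ is asymptotic to a nonzero multiple of $r^{j_1-j_2}$, so $|a_Sb_S|\to\infty$.

The family of sets $\tau(j)$ determines $\tau$: the vertex $j$ is the only element of $\tau(j)$ that lies in no smaller member of the family, and ancestry is inclusion.
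Thus for any other forest $\tau'$, some $\tau'(j)$ does not belong to this family, and $c_{\tau'}(x_0,\xi)\to0$ as $r\to0$.
Hence the coefficient of $c_\tau$ in the relation is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Ident}]
By Lemmas \ref{L:Sum} and \ref{L:Indep}, for every rooted tree $\tau$ we have
\begin{align}\label{E:Each}
  \int_\R\{\hat w_0E(\tau)+w_0\widehat E(\tau)\}(x_0,t)\,dt=0.
\end{align}
For $j=0,1,2$, a path with $j+1$ vertices, rooted at one end, has $(E,\widehat E)=(w_j,\hat w_j)$ by \eqref{E:Data} and \eqref{E:Trees}.
If we attach this path and a tree $\tau$ to a new root, then by \eqref{E:Trees2} the resulting tree $\tau'$ satisfies
\begin{align*}
  E(\tau')=qw_jE(\tau), \quad
  \widehat E(\tau')=(\hat qw_j+q\hat w_j)E(\tau)+qw_j\widehat E(\tau).
\end{align*}
Let $\Phi$ be a monomial and $P_0(z)=w_0\Phi(qw_0,qw_1,qw_2)$.
Starting from a single vertex and repeating the above operation, we get a tree with $E(\tau)=P_0(z)$ and $\widehat E(\tau)=\nabla P_0(z)\cdot\hat z$.
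For this tree, \eqref{E:Each} is \eqref{E:Ident} with $P=w_0P_0$.

Thus \eqref{E:Ident} holds at $x_0$ for all polynomials $\Phi$.
Since $z(x_0,\cdot)$ is bounded, $\hat z(x_0,\cdot)$ is integrable, and polynomials are dense in $C^1$ on closed balls, it holds for all $\Phi\in C^1(\R^3)$.
As $x_0\in\omega$ was arbitrary, the proof is complete.
\end{proof}

\end{document}
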